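\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Proof}{\noindent{\sl Proof.} }

\begin{document}

\begin{center}
{\bf MULTIPLICITY ONE AND GEL'FAND--TSETLIN BASES\\
FOR THE QUANTUM ALGEBRAS $U_q({\rm u}_{p,r})$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Restrictions of infinite dimensional representations of $U_q({\rm u}_{p,r})$ to $U_q({\rm u}_{p,r-1})$ are studied for all signatures and all $q>0$, $q\ne1$. It is proved that the space of intertwining operators between irreducible Harish-Chandra modules of these two algebras has dimension at most one. No classification of the modules is used. In every irreducible $*$-representation the noncompact generators are shown to be bounded on each weight space, and the restriction is decomposed into a multiplicity free direct integral of irreducible $*$-representations. It follows that every irreducible $*$-representation of $U_q({\rm u}_{p,r})$ has a Gel'fand--Tsetlin basis, which in general is continuous.
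\end{abstract}

\section{Introduction}

The explicit representation theory of the Drinfeld--Jimbo algebra $U_q({\rm gl}_N)$ rests on one fact: a finite dimensional irreducible representation contains each irreducible representation of $U_q({\rm gl}_{N-1})$ at most once. Iteration gives the Gel'fand--Tsetlin basis, in which the generators act by Jimbo's formulas [1].

Groza, Iorgov and Klimyk [2] carried these bases over to infinite dimensional representations of the real form $U_q({\rm u}_{n,1})$. They constructed the principal series, decomposed it, and found the $*$-representations among its constituents. They also pointed out that harmonic analysis on quantum hyperboloids requires the $*$-representations of real forms of arbitrary signature (for the radial part of this analysis see [3]). Their method depends on the compactness of the subalgebra $U_q({\rm u}_n)$. For $U_q({\rm u}_{p,r})$ with $p,r\ge2$, both $U_q({\rm u}_{p,r-1})$ and $U_q({\rm u}_{p-1,r})$ are noncompact. The later papers [4] and [5] give bases for discrete series in real rank one, and [4] includes a reduction from $U_q({\rm u}_{2,1})$ to $U_q({\rm su}_{1,1})$. The purpose of the present paper is to establish multiplicity one for all signatures and all irreducible representations.

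In the classical case the corresponding result is the theorem of Sun and Zhu [6]: {\it for irreducible Casselman--Wallach representations of $U(p,r)$ and $U(p,r-1)$, the space of continuous intertwining operators has dimension at most one.} Together with its $p$-adic counterpart [7], it underlies the Gan--Gross--Prasad conjectures [8]. For Harish-Chandra modules, where continuity is not assumed, Januszewski [9] recently obtained the same bound for discrete series satisfying an interlacing condition.

The proof in [6] analyses invariant distributions on the group and on its Lie algebra, and these tools are not available for a quantum algebra. There is a second difficulty. A unitary representation of a group can always be restricted to a closed subgroup. A $*$-representation of a quantum algebra consists of unbounded operators, so its restriction has a priori no spectral decomposition. Problems of this kind obstruct tensor products already for the quantum group $SU_q(1,1)$ [10].

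We overcome both difficulties. The main result (Theorem 2) states that {\it if $M$ and $M'$ are irreducible Harish-Chandra modules of $U_q({\rm u}_{p,r})$ and $U_q({\rm u}_{p,r-1})$, then}
$$
\dim\Hom_{U_q({\rm u}_{p,r-1})}(M,M')\le1 .
$$
For an irreducible $*$-representation we prove an estimate (Proposition 2) which makes the restriction a representation of a $C^*$-algebra. The restriction is then a multiplicity free direct integral of irreducible $*$-representations (Theorem 3). Descending along the chain of subalgebras, we realize the representation in an $L^2$-space on Gel'fand--Tsetlin patterns (Theorem 4). The rows of these patterns are irreducible $*$-representations of the subalgebras. We do not determine which patterns occur, nor do we compute the measure.

Following Gel'fand and Kazhdan [11], we deduce multiplicity one from a symmetry under transposition. To prove this symmetry, we pass from $M$ to one-dimensional isotypic types in $M\otimes V^{\otimes d}$, where $V$ is the vector representation. The restriction problem is then governed by a bimodule over two affine Hecke algebras of type $C$. This bimodule is generated by three operations obeying quadratic relations, and a short induction shows that all balanced bilinear forms on it are symmetric.

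Several ingredients have precedents. The Hecke algebra action is a variant of those of Etingof, Freund and Ma [12], Ciubotaru and Trapa [13], and Jordan and Ma [14]. Chan and Wong [15] use functors of this kind to compare complex and $p$-adic general linear groups. Kobayashi and Speh [16] translate intertwining operators by tensoring with $V$. Our choice of an extreme eigenvalue is close in spirit to the choice between left and right Bernstein--Zelevinsky derivatives in [17] and [18], and to Droschl's use of derivatives in $p$-adic multiplicity questions.

\section{The quantum algebras $U_q({\rm u}_{p,r})$ and their representations}

Fix $q>0$, $q\ne1$, and integers $p,r\ge1$. Put $N=p+r$ and $z=q-q^{-1}$. The algebra $U_n=U_q({\rm gl}_n)$ has commuting invertible generators $k_i^{1/2}$, $1\le i\le n$, and generators $e_j,f_j$, $1\le j<n$. They satisfy the $q$-Serre relations and
\begin{gather*}
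k_i^{1/2}e_jk_i^{-1/2}=q^{(\delta_{ij}-\delta_{i,j+1})/2}e_j,\qquad
k_i^{1/2}f_jk_i^{-1/2}=q^{(\delta_{i,j+1}-\delta_{ij})/2}f_j,\\
[e_i,f_j]=\delta_{ij}(\kappa_i^2-\kappa_i^{-2})/z,\qquad \kappa_i=k_i^{1/2}k_{i+1}^{-1/2}.
\end{gather*}
All modules below are sums of weight spaces, on which the $k_i^{1/2}$ act as $q^{\mu_i/2}$ with $\mu\in{\bf Z}^n$. The square roots are therefore only a convenience. Tensor products are formed by means of
\begin{equation}
\Delta(k_i^{1/2})=k_i^{1/2}\otimes k_i^{1/2},\qquad
\Delta(x)=x\otimes\kappa_i^{-1}+\kappa_i\otimes x\quad(x=e_i,f_i). \tag{1}
\end{equation}
Standard facts about these algebras can be found in [19].

We use two anti-automorphisms which fix the $k_i^{1/2}$. The transposition is linear, with $e_i^t=f_i$ and $f_i^t=e_i$. The involution $*$ is antilinear, with $e_p^*=-f_p$ and $e_i^*=f_i$ for $i\ne p$. With this involution the chain $U_1\subset\dots\subset U_N$ becomes
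$$
U_q({\rm u}_1)\subset\dots\subset U_q({\rm u}_p)\subset U_q({\rm u}_{p,1})\subset\dots\subset U_q({\rm u}_{p,r}).
$$
The compact subalgebra $K_n\subset U_n$ is obtained by omitting the generators $e_p$ and $f_p$. We write $U,K$ for $U_N,K_N$, and $U',K'$ for $U_{N-1},K_{N-1}$.

Finite dimensional $K_n$-modules are completely reducible and have the classical characters. The irreducible ones are called {\it types}. A $(U_n,K_n)$-{\it module} is a $U_n$-module $M$ which is a sum of finite dimensional $K_n$-submodules. Its isotypic components are denoted by $M_\tau$, and the projections onto them by $\Pi_\tau$. On any finite set of types, $\Pi_\tau$ agrees with an element of $K_n$.

If all $M_\tau$ are finite dimensional, $M$ is a {\it Harish-Chandra module}. An irreducible Harish-Chandra module has only scalar endomorphisms. A $*$-{\it representation} is a Harish-Chandra module with a scalar product such that $\langle uv,w\rangle=\langle v,u^*w\rangle$. For $r=1$ these are the notions used in [2], with integral weights.

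A bilinear form $B$ on a module is {\it contravariant} for an algebra if $B(uv,w)=B(v,u^tw)$ for all elements $u$ of that algebra. Up to a factor, a type has exactly one nonzero contravariant form, and this form is symmetric. Different isotypic components are orthogonal for every $K_n$-contravariant form. By (1), a tensor product of contravariant forms is contravariant.

\section{The $L$-operator and affine Hecke algebras}

Let $V$ be the vector representation of $U$, with basis $\xi_1,\dots,\xi_N$ and $f_i\xi_i=\xi_{i+1}$, $e_i\xi_{i+1}=\xi_i$. The standard form, for which this basis is orthonormal, is contravariant. As a $K$-module, $V=V_+\oplus V_-$, where $V_+$ is spanned by $\xi_1,\dots,\xi_p$. The braiding on $V\otimes V$ is the symmetric matrix $T$ given by
\begin{equation}
T(\xi_i\otimes\xi_j)=
\begin{cases}
\xi_j\otimes\xi_i,& i>j,\\
q\,\xi_i\otimes\xi_i,& i=j,\\
\xi_j\otimes\xi_i+z\,\xi_i\otimes\xi_j,& i<j.
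\end{cases} \tag{2}
\end{equation}

We recall the properties of the $L$-operator (see [20] and [19, Ch.~8]). Evaluating the second leg of the universal $R$-matrix in $V$ gives an upper triangular matrix $L=(l_{ij})$ over $U$ with
\begin{equation}
l_{ii}=k_i,\qquad l_{i,i+1}=q^{-1/2}z\,(k_ik_{i+1})^{1/2}f_i. \tag{3}
\end{equation}
For $i<j$, the entry $l_{ij}$ is $(k_ik_j)^{1/2}$ times a real linear combination of products in which each of $f_i,\dots,f_{j-1}$ occurs once. It does not depend on $N$. The flipped $R$-matrix gives the matrix $L^t$ with entries $(L^t)_{ij}=l_{ji}^t$. Hence
$$
X=L^tL
$$
is the double braiding. For every module $M$ it is an automorphism of the $U$-module $M\otimes V$, natural in $M$. We note three consequences of triangularity and $U$-linearity.

(i) The entries $X_{ij}=X_{ji}^t$ and the $k_i^{\pm1/2}$ generate $U$. Indeed, $X_{ij}=k_il_{ij}+\sum_{m<i}l_{mi}^tl_{mj}$ for $i\le j$, so $l_{ij}$ and $l_{ij}^t$ are recovered by induction on $i$.

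(ii) If $W\subset M$ is a finite dimensional $K$-submodule, then $\sum_{i,j}X_{ij}W$ is a $K$-submodule and a quotient of $W\otimes V\otimes V^*$. Thus $U\otimes_KW$ is a $(U,K)$-module. Moreover, $u\in U$ maps $M_\tau$ into finitely many isotypic components, whose types lie in a finite set depending only on $u$ and $\tau$.

(iii) The upper left $n\times n$ corner of $X$ is the matrix $X$ of $U_n$. The $V_-$-corner of $X^{-1}$ is $L_-^{-1}(L_-^t)^{-1}$, where $L_-$ is the $V_-$-corner of $L$.

On $M\otimes V^{\otimes d}$ we consider the following operators. The operator $T_i$ is $T$ acting on the $i$-th and $(i+1)$-th copies of $V$. The operator $X_i$ is $X$ acting on $(M\otimes V^{\otimes(i-1)})\otimes V$. For $d\ge1$, the operator $P$ projects the last copy of $V$ onto $V_+$. The $X_i$ commute with each other, $T_i$ commutes with $X_j$ for $j\ne i,i+1$, and
\begin{equation}
T_i^2=zT_i+1,\qquad T_iX_iT_i=X_{i+1}. \tag{4}
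\end{equation}
In particular, $T_i$ commutes with Laurent polynomials symmetric in $X_i,X_{i+1}$. Clearly $P$ commutes with $X_1,\dots,X_{d-1}$. Let $H_d$ be the algebra generated by the $X_i^{\pm1}$, the $T_i$ and $P$. It commutes with $K$.

For $m\in{\bf Z}$ let $\chi=\chi_m$ be the one-dimensional type of weight $(m,\dots,m)$. For a $(U,K)$-module $M$ put
$$
\Gamma_d(M)=(M\otimes V^{\otimes d})_\chi .
$$

\begin{lemma}
There are nonzero numbers $c_\pm$, independent of $M$ and $d$, with the following property. Put $Z_i=X_i+c_+c_-X_i^{-1}$. Then on $\Gamma_d(M)$ we have
\begin{equation}
PZ_d=Z_dP,\qquad PX_d+X_dP=X_d+c_+-(1-P)Z_d. \tag{5}
\end{equation}
\end{lemma}

\Proof Replacing $M$ by $M\otimes V^{\otimes(d-1)}$, we may take $d=1$. By (iii), $PXP$ and $(1-P)X^{-1}(1-P)$ are $K$-automorphisms of $M\otimes V_+$ and $M\otimes V_-$ with entries in $K$. For each sign, exactly one type $\tau$ has $\chi$ in $\tau\otimes V_\pm$, and the multiplicity is one. Therefore on $\Gamma_1(M)$
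$$
X=\begin{pmatrix}c_+&A\\ B&*\end{pmatrix},\qquad
X^{-1}=\begin{pmatrix}*&A'\\ B'&c_-^{-1}\end{pmatrix}
$$
with nonzero scalars $c_\pm$ independent of $M$. The off-diagonal blocks of $XX^{-1}=X^{-1}X=1$ give $A+c_+c_-A'=0$ and $B+c_+c_-B'=0$. Thus $Z_1$ commutes with $P$. Expanding $(1-P)X(1-P)=(1-P)(Z_1-c_+)$ gives the second relation. This proves the lemma.
\medskip

Let ${\cal L}$ be the algebra of Laurent polynomials in $X_1,\dots,X_d$. It is spanned by $1$ and $X_i$ over the polynomials symmetric in $X_i,X_{i+1}$. It is also spanned by $1$ and $X_d$ over $\C[X_1^{\pm1},\dots,X_{d-1}^{\pm1},Z_d]$. Hence (4) and (5) imply that on $\Gamma_d(M)$
\begin{equation}
s{\cal L}\subset{\cal L}s+{\cal L}\qquad(s=T_1,\dots,T_{d-1},P). \tag{6}
\end{equation}
They also imply that symmetric polynomials in $Z_1,\dots,Z_d$ commute there with $H_d$.

\begin{lemma}
The algebra $\End_K(V^{\otimes d})$ is generated by $T_1,\dots,T_{d-1}$ and $P$.
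\end{lemma}

\Proof Let $P_i^\pm$ project the $i$-th factor onto $V_\pm$. By (2), $P_{i+1}^\mp T_iP_{i+1}^\pm$ is the flip $V_\mp\otimes V_\pm\to V_\pm\otimes V_\mp$, extended by zero. The products of these two flips are the projections $P_i^\mp P_{i+1}^\pm$. By descending induction on $i$, the generated algebra contains all $P_i^\pm$ and all these flips. The flips identify the summands $V_\pm\otimes\dots\otimes V_\pm$ having the same number of plus signs, and the other summands have no types in common. On $V_+^{\otimes a}\otimes V_-^{\otimes(d-a)}$ the commutant of $K$ is generated by the $T_i$ with $i\ne a$, by Jimbo's duality [20]. This proves the lemma.
\medskip

Everything in this section applies to $U'$, to its vector representation $V'={\rm span}(\xi_1,\dots,\xi_{N-1})$, and to the restriction of $\chi$ to $K'$. The resulting objects are marked by primes. If $r=1$, then $P'=1$ and we take $c'_-=1$.

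\section{The branching bimodule}

We fix $\chi$ in this section and the next. As a $U'$-module, $V$ is the sum of $V'$ and the trivial module $\C\xi_N$. Let $Q:V\to V'$ and $\nu:V\to\C$ be the two projections. For every $(U,K)$-module $M$ we have $U'$-homomorphisms
\begin{align*}
\alpha_M&:M\otimes V\to M,& \alpha_M&=1\otimes\nu,\\
\beta_M&:M\to M\otimes V',& \beta_M(v)&=(1\otimes Q)X(v\otimes\xi_N),\\
\gamma_M&:M\otimes V\to M\otimes V',& \gamma_M&=1\otimes Q.
\end{align*}

Consider families $\varphi$ of linear maps $\varphi_M:\Gamma_d(M)\to\Gamma'_{d'}(M)$ which are natural in the $(U,K)$-module $M$. We call $(d,d')$ the degree of $\varphi$. The inclusion $\Gamma_0(M)\subset\Gamma'_0(M)$ is such a family, and we denote it by $\one$. Since $\Gamma_{d+1}(M)=\Gamma_d(M\otimes V)$, we can define three operations on families:
\begin{gather*}
(\ba\varphi)_M=(\alpha_M\otimes1)\,\varphi_{M\otimes V},\qquad
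(\bb\varphi)_M=(\beta_M\otimes1)\,\varphi_M,\\
(\bc\varphi)_M=(\gamma_M\otimes1)\,\varphi_{M\otimes V}.
\end{gather*}
They raise the degree by $(1,0)$, $(0,1)$ and $(1,1)$, respectively.

Two commuting sets of operators act on the families of degree $(d,d')$. The first set consists of $X_i,T_i,P$, acting by composition on the right. The second consists of $Y_i=q^{-1}X'_i$, $T'_i$, $P'$, acting by composition on the left. In this section and the next we write all of them on the left, so that $X_i\varphi$ means $\varphi\circ X_i$. The relations (4) and (5) are unchanged when products are reversed, so (4)--(6) remain valid. Let $H$ and $H'$ be the algebras generated by the two sets together with $X_i^{-1}$ and $Y_i^{-1}$, respectively.

The definitions and the naturality of $X'$ give the following {\it shift rules}. The operation $\ba$ commutes with the second set and shifts the first:
$$
\ba X_i=X_{i+1}\ba,\qquad \ba T_i=T_{i+1}\ba,\qquad \ba P=P\ba\quad(d\ge1).
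$$
The operation $\bb$ commutes with the first set and shifts the second in the same way. The operation $\bc$ shifts both sets.

\begin{lemma}
The following relations hold:
\begin{gather}
\ba\bb=(qX_1-Y_1)\bc,\qquad \bb\ba=(X_1-qY_1)\bc, \tag{7}\\
\bc\ba=T_1\ba\bc,\qquad \bc\bb=T'_1\bb\bc, \tag{8}\\
T_1\ba\ba=q\,\ba\ba,\qquad T'_1\bb\bb=q\,\bb\bb,\qquad T_1\bc\bc=T'_1\bc\bc, \tag{9}\\
P\ba\one\in\C[X_1^{\pm1}]\ba\one,\qquad P'\bb\one\in\C[Y_1^{\pm1}]\bb\one,\qquad P\bc\one=P'\bc\one. \tag{10}
\end{gather}
\end{lemma}

\Proof A natural family commutes with the $U$-endomorphisms $X$ of $M\otimes V$ and $T$ of $M\otimes V\otimes V$. So (7)--(9) reduce to identities between $\alpha$, $\beta$ and $\gamma$. Let $\iota_1,\iota_2:M\otimes V\to M\otimes V\otimes V$ insert $\xi_N$ as the first and the second vector factor, and let $D={\rm diag}(1,\dots,1,q^{-1})\in\End V$. From (2) we get
\begin{equation}
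T\iota_2=\iota_1D+z\iota_2,\qquad (\nu\otimes Q)T=Q\otimes\nu,\qquad (\nu\otimes\nu)T=q\,\nu\otimes\nu, \tag{11}
\end{equation}
and $T$ commutes with $Q\otimes Q$. The last three facts give the first relation in (8) and the first and third relations in (9).

By (iii), $\beta_M\alpha_M=\gamma_MX-X'\gamma_M$. This is the second relation in (7). Next, (4) and (11) give
$$
\beta_{M\otimes V}=(1_V\otimes Q)\,TX_1(\iota_1D+z\iota_2).
$$
Composing with $\alpha_M\otimes1$ and with $\gamma_M\otimes1$, we find
\begin{align*}
(\alpha_M\otimes1)\beta_{M\otimes V}&=(Q\otimes\nu)X_1(\iota_1D+z\iota_2)
=q^{-1}\beta_M\alpha_M+z\gamma_MX\\
&=q\gamma_MX-q^{-1}X'\gamma_M,\\
(\gamma_M\otimes1)\beta_{M\otimes V}&=T(Q\otimes Q)X_1(\iota_1D+z\iota_2)=T(\beta_M\otimes1)\gamma_M .
\end{align*}
These are the remaining relations in (7) and (8). In the same way,
$$
(Q\otimes Q)X_1X_2(v\otimes\xi_N\otimes\xi_N)=q(Q\otimes Q)X_1T\iota_2X(v\otimes\xi_N)=q(\beta_M\otimes1)\beta_Mv .
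$$
Since $T$ commutes with $(Q\otimes Q)X_1X_2$, it multiplies this vector by $q$. This completes (9).

The equalities $P\ba\one=0$ and $P\bc\one=P'\bc\one$ are immediate. Let $v\in M_\chi$. By (iii),
$$
X^{-1}(v\otimes\xi_N)=\eta+q^{-2m}v\otimes\xi_N,\qquad \eta\in M\otimes V_+ .
$$
Applying $\gamma_MX$ gives $X'\eta+q^{-2m}\beta_Mv=0$. Hence $P'$ fixes $Y_1^{-1}\bb\one$, and the middle assertion of (10) follows from (6) for the second set of operators. This proves the lemma.
\medskip

The relations (7)--(10) and the shift rules are invariant under the substitution
\begin{equation}
(\ba,X_i,T_i,P)\longleftrightarrow(\bb,Y_i,T'_i,P'),\qquad \bc\to-\bc . \tag{12}
\end{equation}

We define the {\it branching bimodule} $J_{d,d'}$ as the sum of the spaces $HH'w\one$, where $w$ runs over the words of degree $(d,d')$ in $\ba,\bb,\bc$. It is zero if $d<0$ or $d'<0$. By the shift rules, the three operations map these spaces into each other.

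\begin{lemma}
If $d\ge1$, then
\begin{equation}
J_{d,d'}=\C[X_1^{\pm1}]\,H'\,\bigl(\ba J_{d-1,d'}+\bc J_{d-1,d'-1}\bigr). \tag{13}
\end{equation}
If $d'\ge1$, then $J_{d,d'}=\C[Y_1^{\pm1}]\,H\,(\bb J_{d,d'-1}+\bc J_{d-1,d'-1})$.
\end{lemma}

\Proof By (12) it is enough to prove (13). Let $J^0$ be the sum of the spaces ${\cal L}H'w\one$ over the words of degree $(d,d')$. Call a word reduced if it does not contain $\bb$ or has the form $\bb^j\bc^d$.

Suppose that a word contains both $\ba$ and $\bb$. The second relation in (8) brings some $\bb$ next to some $\ba$, and then (7) shortens the word. If a word does not contain $\ba$, the same relation in (8) brings it to the form $\bb^j\bc^d$. The coefficients produced by these steps are moved to the left by the shift rules, and they lie in ${\cal L}H'$. Thus the reduced words suffice to generate $J^0$.

Let $w$ be reduced. The operators $T_i$ and $P$ commute with $\bb$. By the shift rules, $T_i$ can be moved into $w$ until it stands as $T_1$ before a pair of letters from $\{\ba,\bc\}$. Likewise $P$ can be moved until it stands before the last letter. Now (4) and (8)--(10) show that $T_iw\one$ and $Pw\one$ belong to $J^0$. By (6), $J^0$ is invariant under $H$. Hence $J^0=J_{d,d'}$.

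Finally, $\bb^j\bc^d\one\in H'\bc\,\bb^j\bc^{d-1}\one$. So $J_{d,d'}$ is generated over ${\cal L}H'$ by words beginning with $\ba$ or $\bc$. Moving $X_2,\dots,X_d$ to the right of the first letter gives (13). This proves the lemma.

\section{Bilinear forms on the branching bimodule}

A bilinear form $\omega$ on $J_{d,d'}$ is called {\it balanced} if $\omega(g\varphi,\psi)=\omega(\varphi,g\psi)$ for each of the operators $g=X_i,T_i,P,Y_i,T'_i,P'$. The following statement is the central step of the paper.

\begin{proposition}
Every balanced skew-symmetric form on $J_{d,d'}$ is zero.
\end{proposition}

\Proof We use induction on $d+d'$. The space $J_{0,0}=\C\one$ has no nonzero skew-symmetric form. Let $d+d'>0$, and suppose that the assertion fails for $J=J_{d,d'}$.

We first pass to a finite dimensional quotient. Let ${\cal Z}$ be the algebra generated by the symmetric polynomials in the $Z_i$ and those in the $Z'_i$. It is a finitely generated commutative algebra which commutes with $H$ and $H'$. The $T_i$ and $P$ generate a finite dimensional algebra, and ${\cal L}$ is finite over the symmetric polynomials in the $Z_i$. The same is true for the second set, and there are finitely many words of a given degree. By (6), $J$ is therefore a finitely generated ${\cal Z}$-module.

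Balanced skew-symmetric forms are the linear functionals on the quotient of $J\otimes_{\cal Z}J$ by the ${\cal Z}$-submodule spanned by all elements
$$
g\varphi\otimes\psi-\varphi\otimes g\psi,\qquad \varphi\otimes\psi+\psi\otimes\varphi .
$$
This quotient is nonzero and finitely generated, so it maps onto ${\cal Z}/{\mathfrak m}=\C$ for some maximal ideal ${\mathfrak m}$. We obtain a nonzero balanced skew-symmetric form $\omega$ whose kernel contains ${\mathfrak m}J$. The space $W=J/\ker\omega$ is a nonzero finite dimensional module over $H$ and $H'$, and $\omega$ is nondegenerate on it.

Let $\Sigma$ be the union of the spectra of $X_1$ and $Y_1$ on $W$ (only one of these operators is present if $d=0$ or $d'=0$). It is a finite nonempty set of nonzero numbers. Since $q$ is not a root of unity, there is $x\in\Sigma$ with $qx\notin\Sigma$. By (12) we may assume that $x$ is an eigenvalue of $X_1$. Let $E$ be the projection of $W$ onto the corresponding generalized eigenspace. It is a polynomial in $X_1$.

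Let $W_0\subset EW$ be the image of $\C[X_1]E\,\ba J_{d-1,d'}$. This subspace is invariant under $X_1^{\pm1}$ and $H'$. By the choice of $x$, the operator $qX_1-Y_1$ is invertible on $EW$, and hence also on $W_0$. For $\varphi\in J_{d-1,d'-1}$, relation (7) gives
$$
(qX_1-Y_1)E\,\bc\varphi=E\,\ba\bb\varphi\in W_0 .
$$
Therefore $E\bc\varphi\in W_0$. It now follows from (13) that $W_0=EW$.

For any polynomial $f$, the form $\omega(f(X_1)\ba\varphi,\ba\psi)$ on $J_{d-1,d'}$ is skew-symmetric. It is balanced, because $X_1$ commutes with $H'$ and with the shifted operators of the first set. By the induction hypothesis it vanishes. Thus
$$
\omega(EW,W)=\omega(EW,EW)=\omega(W_0,W_0)=0,
$$
which contradicts nondegeneracy. This proves the proposition.

\section{The multiplicity one theorem}

Let $M$ be a Harish-Chandra module of $U$ with a nondegenerate $U$-contravariant form such that $(w,v)=\epsilon(v,w)$, where $\epsilon=\pm1$. Let ${\cal F}$ be the space of linear operators on $M$ which vanish on all but finitely many $M_\tau$. It is identified with $M\otimes M$ by sending $v\otimes w$ to the operator $(\,\cdot\,,w)v$. A bilinear form $B$ on $M$ is thus a linear functional $\lambda_B$ on ${\cal F}$.

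\begin{lemma}
If $B$ is $U'$-contravariant and $B(w,v)=-\epsilon B(v,w)$, then $\lambda_B(u\Pi_\tau)=0$ for all $u\in U$ and all types $\tau$ of $K$.
\end{lemma}

\Proof We extend $(\,,)$ and $B$ to $M\otimes V^{\otimes d}$ and $M\otimes V'^{\otimes d'}$ by means of the standard forms. Let $\Pi$ be the isotypic projection of $M\otimes V^{\otimes d}$ onto $\Gamma_d(M)$. For $h\in H_d$ we regard $h\Pi$ as a matrix, in the standard basis of $V^{\otimes d}$, with entries $(h\Pi)_{\bf ij}\in{\cal F}$. Let ${\cal F}_0$ be the span of these entries for all $\chi$, $d$ and $h$. We show that $\lambda_B$ vanishes on ${\cal F}_0$, and then that $U\Pi_\tau\subset{\cal F}_0$.

\smallskip
{\sl Step 1.} Choose bases $\eta_a$ and $\eta^a$ of the finite dimensional space $\Gamma_d(M)$ with $(\eta_a,\eta^b)=\delta_{ab}$. On $J_{d,d'}$ put
$$
\omega(\varphi,\psi)=\sum_aB(\varphi_M\eta_a,\psi_M\eta^a).
$$
The operators $X_i,T_i,P$ are self-adjoint for $(\,,)$, and $X'_i,T'_i,P'$ are self-adjoint for $B$. So $\omega$ is balanced. It is skew-symmetric, since $\sum\eta_a\otimes\eta^a=\epsilon\sum\eta^a\otimes\eta_a$. By Proposition 1, $\omega=0$.

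Fix $h\in H_d$ and consider the functional
$$
\Phi(y)=\sum_aB\bigl((1\otimes y)h\eta_a,\eta^a\bigr),\qquad y\in\End(V^{\otimes d}).
$$
Its values on the matrix units are the numbers $\lambda_B((h\Pi)_{\bf ij})$. The $K'$-module $V^{\otimes d}$ is an orthogonal sum of copies of the modules $V'^{\otimes d'}$, which have no common types for different $d'$. The projections onto these copies are given by the words in $\ba$ and $\bc$. By Lemma 2 for $U'$, we therefore have $1\otimes y\in J_{d,d'}$ for every $y\in\Hom_{K'}(V^{\otimes d},V'^{\otimes d'})$. For two such maps,
$$
\Phi(y_2^ty_1)=\omega\bigl((1\otimes y_1)\circ h,\,1\otimes y_2\bigr)=0 .
$$
As $d'$ varies, the products $y_2^ty_1$ span $\End_{K'}(V^{\otimes d})$. Hence $\Phi$ vanishes on this algebra.

\smallskip
{\sl Step 2.} By (1), every $\eta\in\Gamma_d(M)$ satisfies
$$
(e_i\otimes1)\eta=-q(1\otimes e_i)\eta,\qquad (f_i\otimes1)\eta=-q^{-1}(1\otimes f_i)\eta\qquad(i\ne p),
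$$
and $(k_i\otimes1)\eta=q^m(1\otimes k_i^{-1})\eta$ for all $i$. For the generators of $K'$, the contravariance of $B$ now gives
$$
\Phi(e_iy)=q^2\Phi(ye_i),\qquad \Phi(f_iy)=q^{-2}\Phi(yf_i),\qquad \Phi(k_iy)=\Phi(yk_i).
$$
Let $g$ be the positive diagonal matrix by which $\prod_ik_i^{-2i}$ acts on $V^{\otimes d}$, and write $\Phi(y)=\tr(gGy)$. Since $ge_ig^{-1}=q^2e_i$ and $gf_ig^{-1}=q^{-2}f_i$, the last relations say that $G$ commutes with $K'$. The Hermitian adjoint matrix $G^\dagger$ then commutes with $K'$ too. By Step 1, $\tr(gGG^\dagger)=0$, so $G=0$. Thus $\lambda_B({\cal F}_0)=0$.

\smallskip
{\sl Step 3.} Given $\tau$, for large $m$ and suitable $d$ there is an irreducible $K$-submodule $W\subset V^{\otimes d}$ such that $\tau\otimes W$ contains $\chi_m$. The projection $\Pi$ vanishes on $M_\sigma\otimes W$ for $\sigma\ne\tau$. On $\tau\otimes W$ it has rank one, and the vector and covector defining it are nondegenerate tensors by Schur's lemma. So its matrix entries with respect to $W$ span $\End\tau$. Hence $\Pi_\tau\in{\cal F}_0$.

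By (i), it remains to see that ${\cal F}_0$ is invariant under left multiplication by $k_i^{\pm1/2}$ and $X_{ij}$. For $k_i^{\pm1/2}$ this is clear, since the image of $(h\Pi)_{\bf ij}$ lies in one weight space.

Let $A$ be the $q$-antisymmetrizer on $V^{\otimes N}$. It is a polynomial in $T_1,\dots,T_{N-1}$, and it projects orthogonally onto the line
$$
\Lambda=\C\sum_{s\in S_N}(-q)^{\ell(s)}\xi_{s(1)}\otimes\dots\otimes\xi_{s(N)} .
$$
An entry of $A$ is nonzero exactly when both of its multi-indices are permutations of $1,\dots,N$. The $U$-module $M\otimes\Lambda$ is $M$ with each $k_i$ multiplied by $q$, so its operator $X$ is that of $M$ multiplied by $q^2$.

Let $\tilde h\in H_{N+d}$ be obtained from an expression for $h$ by the substitution $X_i\to q^{-2}X_{N+i}$, $T_i\to T_{N+i}$, $P\to P$. Let $\tilde\Pi$ be the projection of $M\otimes V^{\otimes N}\otimes V^{\otimes d}$ onto the type $\chi_{m+1}$. The entries of $\tilde hA\tilde\Pi$ are then $A_{{\bf i}_0{\bf j}_0}(h\Pi)_{\bf ij}$. Take for ${\bf j}_0$ a permutation, and for ${\bf i}_0$ the index $i$ followed by all indices other than $j$. The corresponding entry of $X_1\tilde hA\tilde\Pi$ is a nonzero multiple of $X_{ij}(h\Pi)_{\bf ij}$. This proves the lemma.

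\begin{theorem}
Every irreducible Harish-Chandra module $M$ of $U_q({\rm u}_{p,r})$ has a nondegenerate contravariant form, and $(w,v)=\epsilon(v,w)$ for some $\epsilon=\pm1$. Every bilinear form $B$ on $M$ which is contravariant for $U_q({\rm u}_{p,r-1})$ satisfies $B(w,v)=\epsilon B(v,w)$ with the same $\epsilon$.
\end{theorem}

\Proof Let $M^\vee=\bigoplus_\tau M_\tau^*$, with the action $(u\theta)(v)=\theta(u^tv)$. By (ii) this is an irreducible Harish-Chandra module. On $M\oplus M^\vee$ consider the two contravariant forms
$$
(v+\theta,v'+\theta')=\theta'(v)+\theta(v'),\qquad B(v+\theta,v'+\theta')=\theta'(v)-\theta(v').
$$
For these forms Lemma 5 says that $u\Pi_\tau$ has the same trace on $M$ and on $M^\vee$. If the two modules were not isomorphic, the density theorem would provide $u$ acting as $1$ on some $M_\tau\ne0$ and as $0$ on $M^\vee_\tau$. Hence $M\cong M^\vee$. This gives a nondegenerate contravariant form on $M$. It is unique up to a factor, and so it is symmetric or skew-symmetric.

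Now apply Lemma 5 to $M$ and the form $B(v,w)-\epsilon B(w,v)$. By the density theorem the operators $u\Pi_\tau$ span ${\cal F}$, so this form is zero. This proves the theorem.

\begin{theorem}
Let $M$ and $M'$ be irreducible Harish-Chandra modules of $U_q({\rm u}_{p,r})$ and $U_q({\rm u}_{p,r-1})$. Then
$$
\dim\Hom_{U_q({\rm u}_{p,r-1})}(M,M')\le1 .
$$
\end{theorem}

\Proof The module $M'$ has a nondegenerate contravariant form. For $r\ge2$ this follows from Theorem 1, and for $r=1$ the module $M'$ is a type. Let $S_1,S_2:M\to M'$ be nonzero intertwining operators. They are surjective, so the $U'$-contravariant form $B(v,w)=(S_1v,S_2w)$ has left kernel $\ker S_1$ and right kernel $\ker S_2$. By Theorem 1 these kernels coincide. By Schur's lemma $S_1$ and $S_2$ are proportional. This proves the theorem.
\medskip

The automorphism
\begin{equation}
k_i^{1/2}\to k_{N+1-i}^{-1/2},\qquad e_i\to e_{N-i},\qquad f_i\to f_{N-i} \tag{14}
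\end{equation}
interchanges $p$ and $r$. So all our results also hold for the subalgebra $U_q({\rm u}_{p-1,r})$.

The coinduced module $\Hom_{U'}(U,M')$ is the algebraic model for sections of a homogeneous bundle, with fibre $M'$, over the quantum hyperboloid with stabilizer $U'$. Frobenius reciprocity gives the following statement.

\begin{corollary}
For every irreducible Harish-Chandra module $M'$ of $U'$, each irreducible Harish-Chandra module of $U$ occurs at most once as a submodule of $\Hom_{U'}(U,M')$.
\end{corollary}

\section{Boundedness in $*$-representations}

From now on $M$ is an irreducible $*$-representation of $U_q({\rm u}_{p,r})$, and ${\cal H}$ is its Hilbert space completion. The weight spaces of $M$ are in general infinite dimensional.

The Harish-Chandra module $M\otimes V$ is generated by $M_\tau\otimes V$ for any $M_\tau\ne0$. Its endomorphism algebra is therefore finite dimensional, and $X$ has only finitely many eigenvalues on it.

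\begin{proposition}
Let $s$ exceed the absolute values of the eigenvalues of $X$ on $M\otimes V$. Then every $v\in M$ of weight $\mu$ satisfies
\begin{equation}
\|f_pv\|^2\le\frac{(s+q^{2\mu_p-2})(s+q^{2\mu_{p+1}})}{s\,(q-q^{-1})^2\,q^{\mu_p+\mu_{p+1}-1}}\,\|v\|^2 . \tag{15}
\end{equation}
\end{proposition}

\Proof Give $M\otimes V$ the product scalar product, and put ${\cal E}=2P-1$. By the description of $L$ in section 3, $l_{ij}^*=-l_{ij}^t$ if $i\le p<j$, and $l_{ij}^*=l_{ij}^t$ otherwise. Thus $L^*={\cal E}L^t{\cal E}$ and ${\cal E}X=L^*{\cal E}L$. Consider the Hermitian form
\begin{align*}
F_s(\eta)&=\langle{\cal E}(X+s)\eta,\eta\rangle\\
&=\|PL\eta\|^2+s\|P\eta\|^2-\|(1-P)L\eta\|^2-s\|(1-P)\eta\|^2 .
\end{align*}
The $K$-isotypic components of $M\otimes V$ are finite dimensional, mutually orthogonal, and invariant under $X$ and $P$. On such a component $W$, the form $F_{s'}$ is nondegenerate for all $s'\ge s$. Letting $s'\to\infty$, we see that the positive index of $F_s$ equals $\dim PW$.

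Since $L$ is upper triangular, $F_s$ is positive definite on $PW$. It is therefore negative definite on the $F_s$-orthogonal complement of $PW$, and $1-P$ maps this complement onto $(1-P)W$. Summing over $W$, we conclude that each vector of $M\otimes V_-$ has the form $(1-P)\eta$ with $F_s(\eta)\le0$.

We apply this to $v\otimes\xi_{p+1}$. Let $w\in M$ be the coefficient of $\xi_p$ in $\eta$. Then $(1-P)L\eta=k_{p+1}v\otimes\xi_{p+1}$, and the coefficient of $\xi_p$ in $L\eta$ is $k_pw+l_{p,p+1}v$. Hence
$$
\|k_pw+l_{p,p+1}v\|^2+s\|w\|^2\le(s+q^{2\mu_{p+1}})\|v\|^2 .
$$
The inequality persists if $w$ is replaced by its component of the same weight as $f_pv$. After this replacement $k_pw=q^{\mu_p-1}w$, and the triangle and Cauchy inequalities give
$$
\|l_{p,p+1}v\|^2\le(1+s^{-1}q^{2\mu_p-2})(s+q^{2\mu_{p+1}})\|v\|^2 .
$$
By (3) this is (15). This proves the proposition.
\medskip

The estimate is specific to the quantum case: its right hand side has a pole at $q=1$.

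It follows that $e_p=-f_p^*$ is also bounded on each weight space. The elements of $K_n$ are bounded on each $K_n$-isotypic component, and such a component has finitely many weights. By (ii), the operator $u\Pi_\tau$ is therefore bounded for every $u\in U_n$ and every type $\tau$ of $K_n$, $1\le n\le N$. A central element of $U_n$ preserves the $K_n$-isotypic components, which gives the following consequence.

\begin{corollary}
Every central element $u=u^*$ of $U_n$, $1\le n\le N$, is essentially self-adjoint on $M$.
\end{corollary}

\section{The $C^*$-algebras of the subalgebras $U_n$}

Let ${\cal R}_n$ be the span of the bounded operators $u\Pi_\tau$ on ${\cal H}$, where $u\in U_n$ and $\tau$ is a type of $K_n$. We use (ii) and the fact that $\Pi_\tau$ agrees with an element of $K_n$ on any finite set of types. They show that ${\cal R}_n$ is a $*$-algebra and that ${\cal R}_k{\cal R}_n={\cal R}_n$ for $k\le n$. The norm closure ${\cal A}_n$ of ${\cal R}_n$ is a separable $C^*$-algebra, and ${\cal A}_k$ acts on it nondegenerately by multipliers. So every nondegenerate representation of ${\cal A}_n$ can be restricted to ${\cal A}_k$.

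To identify the irreducible representations of ${\cal A}_n$ we use polynomial identities, as Godement [21] did for groups.

\begin{lemma}
The algebra $\Pi_\tau{\cal R}_n\Pi_\tau$ satisfies a standard polynomial identity.
\end{lemma}

\Proof For $n\le p$ it is finite dimensional. Let $n>p$; in this proof we write $U,K$ for $U_n,K_n$. For a finite dimensional $K$-module $W$ put $I(W)=U\otimes_KW$. This is a projective $(U,K)$-module representing the functor $\Hom_K(W,\,\cdot\,)$. Let $I=I(\C)$, and let ${\cal D}=\End_U(I)^{\rm op}$ be the algebra of natural endomorphisms of the functor of $K$-invariants.

We claim that ${\cal D}$ is commutative. Its elements are $[u]=\Pi_0u\Pi_0$, $u\in U$, where $\Pi_0$ projects onto the invariants. We have $[u]=0$ exactly when $u\in K^+U+UK^+$, where $K^+$ is the kernel of the counit. Further, $[u][u']=[uyu']$ if $y\in K$ acts as $\Pi_0$ on a sufficiently large finite set of types, and $y^t$ then acts in the same way. So $[u]\to[u^t]$ is an anti-automorphism of ${\cal D}$.

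Let ${\cal Q}$ be generated by $K$ and $f_p$, so that $U={\cal Q}^t{\cal Q}$. By the Poincar\'e--Birkhoff--Witt theorem, the $K$-module ${\cal Q}/{\cal Q}K^+$ has the character of the symmetric algebra of $V_+^*\otimes V_-$. By the Cauchy formula it is multiplicity free. The $K$-contravariant bilinear map $(u,u')\to[u^tu']$ on this module is therefore symmetric. Thus the anti-automorphism is the identity, and the claim follows.

Choose a finite dimensional $U$-module $W$ containing $\tau$. Then $I(\tau)$ is a direct summand of $I(W)\cong I\otimes W$, and
$$
\End_U(I\otimes W)\cong\Hom_U(I,I\otimes W\otimes W^*).
$$
The algebra $U$ is Noetherian, the module $I\otimes W\otimes W^*$ is finitely generated, and $I$ is cyclic and projective. So the right hand side is a finitely generated module over $\End_U(I)$. An algebra which is a finitely generated right module over a commutative subalgebra is a subquotient of a matrix algebra over that subalgebra. Hence it satisfies a standard identity, and so do matrix algebras over it.

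Finally, the operators $\Pi_\tau u\Pi_\tau$ are natural endomorphisms of the functor $\tau\otimes\Hom_U(I(\tau),\,\cdot\,)$. So $\Pi_\tau{\cal R}_n\Pi_\tau$ is a subquotient of $\End\tau\otimes\End_U(I(\tau))^{\rm op}$. This proves the lemma.

\begin{proposition}
Every irreducible representation $\rho$ of ${\cal A}_n$ is the completion of an irreducible $*$-representation of $U_n$, and $\rho({\cal A}_n)$ consists of compact operators.
\end{proposition}

\Proof Let ${\cal H}_\rho$ be the space of $\rho$, and put $W_\tau=\rho(\Pi_\tau){\cal H}_\rho$. Let $u\in U_n$ act on $W_\tau$ as $\rho(u\Pi_\tau)$. The dense subspace $\sum_\tau W_\tau$ becomes a $(U_n,K_n)$-module with an invariant scalar product and with isotypic components $W_\tau$.

The algebra $\rho(\Pi_\tau{\cal R}_n\Pi_\tau)$ is weakly dense in the algebra of all bounded operators on $W_\tau$. The latter therefore satisfies the multilinear identity of Lemma 6, and so $\dim W_\tau<\infty$. The closure of a nonzero $U_n$-submodule is invariant under $\rho$ and equals ${\cal H}_\rho$. Applying $\rho(\Pi_\tau)$, we see that the submodule contains every $W_\tau$. Finally, $\rho({\cal R}_n)$ consists of operators of finite rank. This proves the proposition.
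\medskip

An isomorphism of irreducible $*$-representations is a multiple of an isometry. So the points of the spectrum $\widehat{\cal A}_n$ are pairwise nonequivalent irreducible $*$-representations of $U_n$.

By Proposition 3, ${\cal A}_n$ is of type I. We use the following facts about a separable $C^*$-algebra ${\cal A}$ of type I [22, \S\S4.6, 8.6]. Its spectrum is a standard Borel space, whose Borel structure is generated by countably many open sets. A nondegenerate representation $\rho$ on a separable space ${\cal H}_\rho$ determines a projection valued measure on $\widehat{\cal A}$, which generates the centre of the von Neumann algebra of $\rho$. Its value on the open set corresponding to an ideal ${\cal I}$ is the projection onto the closure of $\rho({\cal I}){\cal H}_\rho$. If the commutant of $\rho$ is commutative, then $\rho\cong\int^\oplus\sigma\,d\mu(\sigma)$ for a unique measure class $\mu$ on $\widehat{\cal A}$, and the commutant is the algebra of diagonal operators.

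\section{Gel'fand--Tsetlin bases of $*$-representations}

\begin{theorem}
Let $M$ be an irreducible $*$-representation of $U_q({\rm u}_{p,r})$ with completion ${\cal H}$. Its restriction to $U_q({\rm u}_{p,r-1})$ is a direct integral
$$
{\cal H}\cong\int^\oplus_{\widehat{\cal A}_{N-1}}{\cal H}_\sigma\,d\mu(\sigma)
$$
of pairwise nonequivalent irreducible $*$-representations, each taken once. The class of the measure $\mu$ is uniquely determined.
\end{theorem}

\Proof By section 8 we only need to show that the commutant of ${\cal A}_{N-1}$ is commutative. Let $(\,,)$ be the form of Theorem 1. Since the $M_\tau$ are finite dimensional, there is an antilinear bijection $C$ of $M$ with $(v,w)=\langle v,Cw\rangle$. It satisfies $Cu^t=u^*C$. The maps $t$ and $*$ commute, so $\langle Cw,Cv\rangle$ is another invariant scalar product on $M$. By Schur's lemma it is proportional to $\langle v,w\rangle$. After rescaling, $C$ is antiunitary. Thus $(\,,)$ extends to a bounded nondegenerate form on ${\cal H}$.

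Let $S$ be a bounded operator commuting with ${\cal A}_{N-1}$. For $u\in U'$ and $v,w\in M$, choose a finite sum $\Pi$ of $K'$-isotypic projections which fixes $v$ and $u^*Cw$. Then
$$
(Suv,w)=\langle(u\Pi)Sv,Cw\rangle=\langle Sv,\Pi u^*Cw\rangle=(Sv,u^tw).
$$
So the form $(Sv,w)$ on $M$ is $U'$-contravariant. By Theorem 1,
$$
(Sv,w)=\epsilon(Sw,v)=(v,Sw),
$$
and by continuity this holds on ${\cal H}$. Applying it to two elements $S_1,S_2$ of the commutant and to their product, we get
$$
(S_1S_2v,w)=(v,S_1S_2w)=(S_2S_1v,w).
$$
Hence $S_1S_2=S_2S_1$. This proves the theorem.
\medskip

We call a sequence $(\sigma_1,\dots,\sigma_{N-1})$ with $\sigma_n\in\widehat{\cal A}_n$ a {\it Gel'fand--Tsetlin pattern}, and denote the space of patterns by $\Omega$. For $n\le p$ the representation $\sigma_n$ is given by its highest weight, that is, by a row of an ordinary tableau. For $n>p$ it is an irreducible $*$-representation of $U_q({\rm u}_{p,n-p})$.

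Let $E_n$ be the projection valued measure of ${\cal A}_n$ on ${\cal H}$. The von Neumann algebras generated by the ${\cal A}_n$ increase with $n$, so the $E_n$ commute with each other.

\begin{theorem}
For every irreducible $*$-representation of $U_q({\rm u}_{p,r})$, the measures $E_1,\dots,E_{N-1}$ generate a maximal commutative algebra of operators on ${\cal H}$. Consequently there is a measure on $\Omega$ and a unitary isomorphism
$$
{\cal H}\cong L^2(\Omega)
$$
onto the space of scalar square integrable functions, under which $E_n$ becomes multiplication by characteristic functions of the coordinate $\sigma_n$. Each central element of $U_n$, $n<N$, acts as multiplication by its eigenvalue in $\sigma_n$.
\end{theorem}

\Proof For a nondegenerate representation $\rho$ of ${\cal A}_n$, let $E_k^\rho$ be the projection valued measure of its restriction to ${\cal A}_k$. We show by induction on $n$ that for irreducible $\rho$ the measures $E_1^\rho,\dots,E_{n-1}^\rho$ generate a maximal commutative algebra ${\cal G}_\rho$. For $n=1$ the representation is one-dimensional.

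Let $n>1$. The restriction of $\rho$ to ${\cal A}_{n-1}$ is a multiplicity free integral $\int^\oplus\sigma\,d\mu(\sigma)$. For $n>p$ this follows from Proposition 3 and Theorem 3, and for $n\le p$ from the finite dimensional branching rule. The measure $E^\rho_{n-1}$ generates the diagonal operators.

Let $k<n-1$, and let $O\subset\widehat{\cal A}_k$ be open. The projection $E_k^\rho(O)$ is the strong limit of the image of a countable approximate unit of the corresponding ideal. Hence
$$
E_k^\rho(O)=\int^\oplus E_k^\sigma(O)\,d\mu(\sigma).
$$
The von Neumann algebra generated by the diagonal operators and by countably many decomposable operators is the direct integral of the algebras generated in the fibres, and its commutant is the direct integral of their commutants [23, Part~II, Ch.~3]. Thus ${\cal G}_\rho=\int^\oplus{\cal G}_\sigma\,d\mu(\sigma)$, and by the induction hypothesis this algebra equals its commutant.

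The algebra ${\cal A}_N$ acts irreducibly on ${\cal H}$, so the first assertion follows. The commuting measures $E_n$ define a joint projection valued measure on the standard Borel space $\Omega$. A maximal commutative algebra on a separable space has a cyclic vector, and this gives the isomorphism with $L^2(\Omega)$. If $u$ is central in $U_n$, then $u\Pi_\tau\in{\cal A}_n$ acts in each $\sigma_n$ as $\Pi_\tau$ multiplied by the eigenvalue of $u$. This gives the last assertion and proves the theorem.
\medskip

For $r=1$ the space $\Omega$ is countable, and Theorem 4 gives orthonormal bases of the kind used in [2]. For $r\ge2$ the basis can be continuous.

To see this, take an irreducible member of the principal series of $*$-representations of $U_q({\rm u}_{2,1})$, given by formulas (17)--(19) of [2]. In a weight space the entries $m_{11}$ and $m_{12}+m_{22}$ of the tableau are fixed, and $m_{12}$ runs over a half-line. The operator $e_2$ raises either $m_{12}$ or $m_{22}$. As $m_{12}\to\infty$, both of its coefficients tend exponentially fast to nonzero limits. So $f_2e_2$ is a trace class perturbation of a constant Jacobi matrix with nonzero off-diagonal entries, and its absolutely continuous spectrum is an interval. On this weight space $f_2e_2$ differs by a constant from the Casimir operator of the subalgebra generated by $e_2,f_2,k_2,k_3$. By (14), this is the subalgebra $U'$ for $(p,r)=(1,2)$. Thus the integral in Theorem 3 cannot in general be replaced by a sum.

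\end{document}
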